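\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\st}{\leq_{\mathrm{st}}}

\begin{document}
\title[Sharp stability criteria for queues in an interactive environment]{Sharp stability criteria for single server queues in an interactive random environment}
\author{Claude}
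\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the model of Otten, Krenzler, Daduna and Kruse, in which an exponential queue and a finite environment drive each other and some states of the environment stall the queue. Their sufficient conditions for ergodicity and exponential ergodicity are replaced by necessary and sufficient ones.

If the arrival rates are bounded, then for every finite environment the joint process is exponentially ergodic if and only if the isolated queue is and the mean times between changes of the queue length are bounded. For arbitrary rates we obtain a criterion of Hardy type without assuming reversibility. It is always sufficient, and it is necessary on a class which contains all separable systems and all systems covered by the earlier ergodicity theorem. A weighted form of exponential ergodicity is characterized without any restriction.

We also prove the conjecture of the same authors on throughputs of production-inventory systems with perishable items, and we improve one of the two conjectured bounds for every choice of the parameters.
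\end{abstract}

\maketitle

\section{Introduction and literature review}
A server often depends on resources which its own work uses up: raw material, energy, or simply its good condition. When the resource is missing the server stops, and the time needed to restart it may depend on the congestion. Steady states of such systems are known in closed form only in special situations. In the others one would at least like to read off from the rates whether the system settles down, whether it does so exponentially fast, and how much it produces.

\subsection{Problem setting}
We work with the queueing-environment processes of \cite{otten:23}. The queue length $X$ has birth rates $\lambda(n)$ and death rates $\mu(n)$. The environment $Y$ moves in a set $K=K_W+K_B$ of working and blocked states. Its dynamics depend on $X$, and it freezes $X$ while it is in $K_B$. The following system from that article will accompany us.

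\begin{example}[Production-inventory system with perishable items]\label{ex:inv}
Each service consumes one item from a stock of at most $b\geq1$ items. Below level $b$ the stock grows by one item at rate $\nu>0$. With $n$ customers and $k\geq1$ items present, an item perishes at rate $d(n,k)$; the bounded function $d\geq0$ is the \emph{ageing regime}. During a stock-out service is suspended and arrivals are lost. Thus $K_W=\{1,\dots,b\}$ and $K_B=\{0\}$.

If every item except the one in production perishes at rate $\gamma>0$, the regime is
\[
d^o(n,k):=\gamma\cdot(k-1_{\{n>0\}}).
\]
The steady state is then in general not of product form, even for constant $\lambda<\mu$. For $d^-(n,k):=\gamma k$ and $d^+(n,k):=\gamma(k-1)$ and constant rates it is. \citet[Conjecture 6.2]{otten:23} conjectured that the throughputs satisfy $TH^-\leq TH^o\leq TH^+$.
\end{example}

\subsection{Literature review}
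\subsubsection{Queues in an interactive environment.}
Product form steady states for queues with an inventory and lost sales go back to \cite{schwarz:06}. Extensions are due to \cite{saffari:13} and \cite{krenzler:15}. The closest work to ours is \cite{otten:23}, see also \cite{otten:18}; we quote it with the numbering of the arXiv version. Its Theorem 3.1 characterizes the \emph{separable} systems, i.e.~the ergodic ones with product form steady state. For general systems with finite $K$ it contains the following results.
\begin{enumerate}
\item The process is ergodic if the isolated queue is ergodic and $\inf_nc_n>0$ (Theorem 5.7). The constants $c_n$ are recalled in \eqref{eq:cn}. The necessary condition given there (Proposition 5.2) involves only the queue.
\item The process is exponentially ergodic if the isolated queue is and a further system of inequalities is solvable (Theorem 5.22). These inequalities contain free parameters and exponential moments of passage times.
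\item The throughput conjecture holds if $b=1$ or $\gamma=\mu$, and its lower bound holds if $\lambda\leq\gamma$ (Propositions 6.3 and 6.6).
\end{enumerate}
\cite{ottendaduna:22} apply Lyapunov functions to a related system with two customer classes. \cite{pang:20} and \cite{pang:22} give sufficient conditions for exponential convergence in another class of interactive models, which have explicit invariant measures and no simultaneous jumps.

\subsubsection{Related criteria.}
Our processes are level-dependent quasi-birth-death processes. For these, positive recurrence can be expressed through series of matrix products, see \cite{bright:95} and \cite{hong:13}. \cite{cordeiro:19} give drift criteria when the blocks of the transition matrix converge, and \cite{gomez:23} obtain sufficient conditions by comparison with a birth-death process.

For ordinary birth-death processes exponential ergodicity was characterized by Chen and by \cite{miclo:99}, see the survey \cite{chen:01} and \eqref{eq:chen} below. That result rests on reversibility and on the weighted Hardy inequality of \cite{muckenhoupt:72}. The processes studied here are in general not reversible.

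\subsection{Main results and techniques}
Throughout, $K$ is finite.
\begin{enumerate}
\item[\textbf{(i)}] We give an exact criterion for ergodicity, and a sufficient one which is a scalar series in the rates (Theorem \ref{thm:erg}). The latter is necessary for all systems that we call \emph{non-degenerate}. These include the separable systems and those with $\inf_nc_n>0$.
\item[\textbf{(ii)}] Our main result, Theorem \ref{thm:main}, gives explicit necessary and sufficient conditions for exponential ergodicity. One of them holds for arbitrary environments if the arrival rates are bounded, or the service rates are bounded, or $\limsup_n\lambda(n)/\mu(n)<1$. The other holds for arbitrary rates if the system is non-degenerate. Theorem \ref{thm:weighted} characterizes, for all systems, exponential convergence in a natural weighted norm.
\item[\textbf{(iii)}] The throughput in Example \ref{ex:inv} is monotone in the ageing regime, even for state-dependent rates (Theorem \ref{thm:mono}). This proves the conjecture. A third separable system gives a better bound (Theorem \ref{thm:better}).
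\end{enumerate}
We start from the standard device of censoring: once the blocked periods are cut out, the queue is autonomous. Our Lyapunov function combines the square root of the scale function, which is the test function of \cite{chen:01}, with a drift condition along stopping times, as studied e.g.~by \cite{connor:09}. For necessity, a decomposition of the paths at their last visits takes the place of reversibility.

\subsubsection{Structure of the article.}
Section \ref{sect:model} introduces the model and the censored process. Ergodicity is treated in Section \ref{sect:erg}, exponential ergodicity in Section \ref{sect:exp}, and throughputs in Section \ref{sect:TH}.

\subsubsection{Notations, definitions and conventions.}
Measures are row vectors and functions are column vectors; $\mathbf 1$ is the constant function $1$ and $I$ is an identity matrix. Empty sums and maxima are $0$ and empty products are $1$. The symbols $P_z$, $\E_z$ refer to the initial state $z$, and $\st$ is the usual stochastic order.

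A Markov process $Z$ is always the minimal process of a stable and conservative rate matrix $\Q$ on a countable set $E$. We call it \emph{ergodic} if it is irreducible and positive recurrent, and then denote its stationary distribution by $\pi$. It is \emph{exponentially ergodic} if, in addition, $|P_z(Z(t)=z')-\pi(z')|\leq C_{z,z'}e^{-\alpha t}$ for some $\alpha>0$ and all $z,z',t$. We use three known facts, see \citet[Section 3.5]{norris:97}, \citet[Chapter 6, Theorem 6.5]{anderson:91} and \citet[Theorems 6.1 and 7.1]{meyn:93}, respectively.

\begin{proposition}\label{prop:known}
Let $Z$ be irreducible and recurrent, and hence non-explosive.
\begin{enumerate}
\item[\textbf{(a)}] Up to a factor, $x\Q=0$ has exactly one non-negative solution $x\neq0$. It is strictly positive, and $Z$ is ergodic if and only if $x$ is summable.
\item[\textbf{(b)}] $Z$ is exponentially ergodic if and only if the return time to some state, equivalently to every state, has a finite exponential moment.
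\item[\textbf{(c)}] Let $\mathcal L:E\to[0,\infty)$ have finite sublevel sets and satisfy $\Q\mathcal L\leq-c\mathcal L+c'$ with constants $c,c'>0$. Then $Z$ is ergodic, and for $\varphi:=1+\mathcal L$ there are $C,\alpha>0$ with
\begin{equation}\label{eq:weighted}
\sum_{z'\in E}|P_z(Z(t)=z')-\pi(z')|\,\varphi(z')\leq C\varphi(z)e^{-\alpha t},\qquad z\in E,\ t\geq0.
\end{equation}
\end{enumerate}
\end{proposition}

\section{The model: Real time and working time}\label{sect:model}
Let $K$ be the finite disjoint union of $K_W\neq\emptyset$ and $K_B$. We are given rates $\lambda(n)>0$, $n\geq0$, and $\mu(n)>0$, $n\geq1$, with $\mu(0):=0$. We are further given generators $V_n=(v_n(k,\ell))$, $n\geq0$, and stochastic matrices $R_n=(r_n(k,\ell))$, $n\geq1$, on $K$. The process $Z=(X,Y)$ on $E:=\N_0\times K$ has the transition rates
\begin{equation}\label{eq:Q}
\begin{aligned}
q((n,k);(n+1,k))&=\lambda(n)1_{\{k\in K_W\}},\\
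q((n,k);(n-1,\ell))&=\mu(n)r_n(k,\ell)1_{\{k\in K_W\}},&&n\geq1,\\
q((n,k);(n,\ell))&=v_n(k,\ell),&&\ell\neq k.
\end{aligned}
\end{equation}
As in \cite{otten:23}, $Z$ is assumed to be irreducible. We call $\{n\}\times K$ \emph{level} $n$ and put $T_n:=\inf\{t\geq0:X(t)=n\}$.

The \emph{isolated queue} is the birth-death process with rates $\lambda(n)$, $\mu(n)$. Its reversible measure and its scale function are
\[
\xi_n:=\prod_{i=0}^{n-1}\frac{\lambda(i)}{\mu(i+1)},\qquad s_n:=\sum_{i=0}^{n-1}\frac1{\xi_i\lambda(i)}.
\]
They satisfy $\xi_n\lambda(n)=\xi_{n+1}\mu(n+1)$ and
\begin{equation}\label{eq:harm}
\lambda(n)(s_{n+1}-s_n)=1/\xi_n=\mu(n)(s_n-s_{n-1}),\qquad n\geq1.
\end{equation}
By \citet[Table 5.1]{chen:01}, the isolated queue is recurrent if and only if $s_n\to\infty$, and in that case it is exponentially ergodic if and only if
\begin{equation}\label{eq:chen}
\sup_{n\geq1}s_n\sum_{j\geq n}\xi_j<\infty.
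\end{equation}

We write $V_n^{WB}$ etc.~for the blocks of a matrix with respect to $K_W$ and $K_B$. By irreducibility $V_n$ leads from every blocked state into $K_W$. Hence $N_n:=(-V_n^{BB})^{-1}$ exists and is non-negative. For a blocked period on level $n$, the vector $\tau_n:=N_n\mathbf 1$ gives its mean length, and the stochastic matrix $N_nV_n^{BW}$ gives the state in which work is resumed. Define functions on $K_W$ by
\[
g_n:=V_n^{WB}\tau_n,\qquad h_n:=R_{n+1}^{WB}\tau_n,
\]
and let $\bar g_n$, $\bar h_n$ be their maxima. So $g_n$ is the mean blocked time which $V_n$ causes per unit of working time, and $h_n$ is the mean blocked time caused by a departure from level $n+1$. The constants of \citet[Lemma 5.6]{otten:23} are
\begin{equation}\label{eq:cn}
c_n=1/\max\{\bar g_n,\ \mu(n+1)\bar h_n\}.
\end{equation}
Our criteria are phrased in terms of
\begin{equation}\label{eq:mbar}
\bar m_n:=\xi_n\big(1+\bar g_n+\lambda(n)\bar h_n\big),\qquad \bar M_n:=\sum_{j\geq n}\bar m_j,\qquad \tau^*:=\sup_{n\geq0}\max_{\ell\in K_B}\tau_n(\ell),
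\end{equation}
and of the mean time $w_n(k)$ until the first change of the queue length from the state $(n,k)$. If $I_W$ is the diagonal matrix with entries $1_{\{k\in K_W\}}$, then
\[
w_n=\big((\lambda(n)+\mu(n))I_W-V_n\big)^{-1}\mathbf 1,\qquad w^*:=\sup_{n\geq0}\max_{k\in K}w_n(k)\geq\tau^*.
\]
For $A\subseteq\N_0$ we put $\bar m(A):=\sum_{j\in A}\bar m_j$.

Let $\hat Z=(\hat X,\hat Y)$ be the process obtained from $Z$ by deleting all blocked periods. We refer to its clock as \emph{working time}.

\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item[\textbf{(a)}] $\hat Z$ is an irreducible process of the form \eqref{eq:Q} on $\N_0\times K_W$, with the same $\lambda(n)$, $\mu(n)$ and with
\[
\hat V_n:=V_n^{WW}+V_n^{WB}N_nV_n^{BW},\qquad \hat R_{n+1}:=R_{n+1}^{WW}+R_{n+1}^{WB}N_nV_n^{BW}.
\]
The process $\hat X$ is a copy of the isolated queue. In particular, $Z$ is recurrent if and only if $s_n\to\infty$.
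\item[\textbf{(b)}] Let $s_n\to\infty$, let $z=(n,k)\in E$ and $0\leq i\leq n$. Under $P_z$, the mean working time spent on a level $j>i$ before $T_i$ is $\xi_j(s_{n\wedge j}-s_i)$. For $A\subseteq\{i+1,i+2,\dots\}$ we have
\begin{equation}\label{eq:green}
\E_z\int_0^{T_i}1_{\{X(t)\in A\}}\,dt\leq\tau^*+(s_n-s_i)\,\bar m(A).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} A blocked period leaves the level unchanged and ends according to $N_nV_n^{BW}$. This gives the rates of $\hat Z$, and irreducibility is inherited. In every state $(n,k)$ of $\hat Z$ the total rates to the levels $n+1$ and $n-1$ are $\lambda(n)$ and $\mu(n)$. Hence $\hat X$ is the isolated queue. Finally, $X$ and $\hat X$ visit the same sequence of levels, and each level is finite.

\textbf{(b)} By \eqref{eq:harm} and recurrence, $\hat X$ reaches $j$ before $i$ with probability $(s_{n\wedge j}-s_i)/(s_j-s_i)$. While in $j$, it starts a passage to $i$ without return to $j$ at rate $\mu(j)(s_j-s_{j-1})/(s_j-s_i)=1/(\xi_j(s_j-s_i))$. This gives the first claim.

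An initial blocked period has mean length at most $\tau^*$. Any other blocked period on level $j$ starts in some $\ell\in K_B$. It does so at rate $v_j(k',\ell)$ from a working state $(j,k')$, and at rate $\mu(j+1)r_{j+1}(k',\ell)$ from a working state $(j+1,k')$. Apart from the initial period, the mean time on level $j$ before $T_i$ is therefore at most
\[
(s_n-s_i)\big(\xi_j+\xi_j\bar g_j+\xi_{j+1}\mu(j+1)\bar h_j\big)=(s_n-s_i)\,\bar m_j.\qedhere
\]
\end{proof}

If $(s_n)$ is bounded, neither $Z$ nor the isolated queue is ergodic. So nothing is lost by the following convention.

\begin{assumption}
From now on $s_n\to\infty$.
\end{assumption}

\section{Invariant measure and ergodicity}\label{sect:erg}
Let $x$ be the solution of $x\Q=0$ from Proposition \ref{prop:known}\textbf{(a)}, normalized by $\sum_{k\in K_W}x(0,k)=1$. Write $x_n^W$ and $x_n^B$ for the working and the blocked part of $x(n,\cdot)$, and put
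\[
m_n:=\sum_{k\in K}x(n,k),\qquad M_n:=\sum_{j\geq n}m_j,\qquad m(A):=\sum_{j\in A}m_j.
\]

\begin{proposition}\label{prop:x}
There is exactly one sequence $(p_n:n\geq0)$ of probability vectors on $K_W$ such that
\begin{equation}\label{eq:p}
p_n\big((\lambda(n)+\mu(n))I-\hat V_n\big)=\mu(n)p_{n-1}+\lambda(n)p_{n+1}\hat R_{n+1},\qquad n\geq0,
\end{equation}
where the term with $p_{-1}$ vanishes. The $p_n$ are strictly positive, and
\begin{equation}\label{eq:x}
x_n^W=\xi_np_n,\qquad x_n^B=\xi_n\big(p_nV_n^{WB}+\lambda(n)p_{n+1}R_{n+1}^{WB}\big)N_n.
\end{equation}
Consequently,
\begin{equation}\label{eq:m}
\xi_n\leq m_n=\xi_n\big(1+p_ng_n+\lambda(n)p_{n+1}h_n\big)\leq\bar m_n.
\end{equation}
\end{proposition}

\begin{proof}
Summing the balance equations over the levels $0,\dots,n$ gives $\lambda(n)x_n^W\mathbf 1=\mu(n+1)x_{n+1}^W\mathbf 1$; this is the cut argument of \citet[Proposition 5.1]{otten:23}. Hence $p_n:=x_n^W/\xi_n$ is a strictly positive probability vector. The balance equations of level $n$ read
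\begin{align*}
-x_n^BV_n^{BB}&=x_n^WV_n^{WB}+\mu(n+1)x_{n+1}^WR_{n+1}^{WB},\\
(\lambda(n)+\mu(n))x_n^W&=x_n^WV_n^{WW}+x_n^BV_n^{BW}+1_{\{n>0\}}\lambda(n-1)x_{n-1}^W+\mu(n+1)x_{n+1}^WR_{n+1}^{WW}.
\end{align*}
The first is equivalent to the formula for $x_n^B$. Inserting this formula into the second and dividing by $\xi_n$ yields \eqref{eq:p}. Conversely, any solution of \eqref{eq:p} in probability vectors defines through \eqref{eq:x} a normalized non-negative solution of $x\Q=0$. So the solution is unique. Summing \eqref{eq:x} gives \eqref{eq:m}.
\end{proof}

A first consequence is a closed form for $x$ beyond the separable case. It uses the reduced generators $\Q_{red}^{(n)}:=V_n+\lambda(n)I_W(R_{n+1}-I)$ of \citet[Theorem 3.1]{otten:23}. There they must share an invariant vector, whereas here agreement on $K_W$ suffices.

\begin{corollary}\label{cor:product}
Let $p$ be a probability vector on $K_W$. Then $p_n=p$ for all $n$ if and only if, for every $n$, the equation $\theta_n\Q_{red}^{(n)}=0$ has a solution which equals $p$ on $K_W$. In this case $x(n,k)=\xi_n\theta_n(k)$.
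\end{corollary}

\begin{proof}
The equation $(p,\theta_n^B)\Q_{red}^{(n)}=0$ is equivalent to $\theta_n^B=p(V_n^{WB}+\lambda(n)R_{n+1}^{WB})N_n$ together with $p(\hat V_n+\lambda(n)(\hat R_{n+1}-I))=0$. These are \eqref{eq:x} and \eqref{eq:p} for a constant sequence.
\end{proof}

The bound $m_n\leq\bar m_n$ can be far off only if the working states which cause the most blocking are rarely occupied.

\begin{definition}
The system is \emph{non-degenerate} if there is $\delta>0$ such that $M_n\geq\delta\bar M_n$ for all $n\geq0$. Both sides may be infinite.
\end{definition}

We denote the rates of $\hat Z$ by $\hat q(z;z')$ and put $\hat q(z):=-\hat q(z;z)$.

\begin{lemma}\label{lem:nd}
The system is non-degenerate in each of the following cases.
\begin{enumerate}
\item[\textbf{(a)}] $\inf_nc_n>0$.
\item[\textbf{(b)}] The system is separable.
\item[\textbf{(c)}] $K_W$ consists of one state.
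\item[\textbf{(d)}] There are $L\in\N$ and $\varepsilon\in(0,1]$ such that, for all $n$ and $k,k'\in K_W$, some path of at most $L$ steps leads from $(n,k)$ to $(n,k')$, and each of its steps $z\to z'$ satisfies $\hat q(z;z')\geq\varepsilon\hat q(z')$.
\end{enumerate}
In the cases \textbf{(a)} and \textbf{(b)} there is moreover a constant $C$ with $\bar M_n\leq C\sum_{j\geq n}\xi_j$ for all $n$.
\end{lemma}

\begin{proof}
In case \textbf{(a)} both claims follow from $\bar m_n\leq\xi_n+(\xi_n+\xi_{n+1})/c_n$ and $m_n\geq\xi_n$.

In the other cases we show $\delta:=\inf_{n,k}p_n(k)>0$, which gives $m_n\geq\delta\bar m_n$ by \eqref{eq:m}. Under \textbf{(b)} or \textbf{(c)} the vector $p_n$ does not depend on $n$. Under \textbf{(b)} also $m_n/\xi_n$ is constant, which gives the last claim. Under \textbf{(d)} we use that, by \eqref{eq:p}, the measure $\xi_np_n(k)$ solves the balance equations of $\hat Z$. So $x(z')\hat q(z')\geq x(z)\hat q(z;z')$, and $x(z')\geq\varepsilon x(z)$ along each step. Starting from a state with $p_n(k)\geq1/|K_W|$ we get $\delta\geq\varepsilon^L/|K_W|$.
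\end{proof}

\begin{theorem}\label{thm:erg}
\begin{enumerate}
\item[\textbf{(a)}] $Z$ is ergodic if and only if $\sum_n\xi_n(1+p_ng_n+\lambda(n)p_{n+1}h_n)<\infty$. In that case $\pi=x/M_0$.
\item[\textbf{(b)}] The condition
\begin{equation}\label{eq:E}
\sum_{n\geq0}\xi_n\big(1+\bar g_n+\lambda(n)\bar h_n\big)<\infty
\end{equation}
is sufficient for ergodicity. For non-degenerate systems it is also necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:known}\textbf{(a)}, ergodicity means $M_0<\infty$. Now apply \eqref{eq:m}, noting that \eqref{eq:E} says $\bar M_0<\infty$.
\end{proof}

\begin{example}[Production-inventory system, continued]\label{ex:inv2}
In Example \ref{ex:inv} we have
\begin{equation}\label{eq:gh}
\tau_n(0)=1/\nu,\qquad g_n(k)=1_{\{k=1\}}\,d(n,1)/\nu,\qquad h_n(k)=1_{\{k=1\}}/\nu.
\end{equation}
For all rates and ageing regimes, the system is ergodic if and only if
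\begin{equation}\label{eq:invE}
\sum_{n\geq0}\xi_n(1+\lambda(n))<\infty.
\end{equation}
Indeed, \eqref{eq:invE} implies $s_n\to\infty$ and \eqref{eq:E}. Conversely, in a stationary system the mean number of departures in $[0,1]$ is $\sum_n\xi_n\lambda(n)/M_0$. It is at most $b+\nu$, because each departure uses an item.

For $\lambda(0)=1$ and $\lambda(n)=\mu(n)=n^2$, $n\geq1$, we have $\xi_n=n^{-2}$ and $s_n=n$. The isolated queue is then exponentially ergodic by \eqref{eq:chen}, but \eqref{eq:invE} fails. So Corollary 5.16 of \cite{otten:23} has to be read with the hypothesis $\sup_n\mu(n)<\infty$ of the example from which it is derived.
\end{example}

\section{Exponential ergodicity}\label{sect:exp}

\subsection{Necessary conditions}
Suppose that $Z$ is exponentially ergodic. Every state is visited with positive probability during an excursion from a fixed state of level $0$. By Proposition \ref{prop:known}\textbf{(b)} there is therefore an $\alpha>0$ with
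\begin{equation}\label{eq:alpha}
\E_ze^{\alpha T_0}<\infty\qquad\text{for all }z\in E.
\end{equation}
Nothing is known about the growth of these moments in $z$. The next lemma nevertheless extracts a uniform bound. For a state $y$ outside level $0$ which is visited before $T_0$, let $L_y:=\sup\{t<T_0:Z(t)=y\}$.

\begin{lemma}\label{lem:last}
If \eqref{eq:alpha} holds, then $\E_yL_y\leq1/\alpha$ for every $y\in\N\times K$.
\end{lemma}

\begin{proof}
Start in $y$. Let $H$ be the first holding time and $G$ the event that $Z$ returns to $y$ before $T_0$. On $G$ let $H+\sigma$ be the time of the first return. The variable $H$ is exponential and independent of the later path. Since $H\leq T_0$, the moment $\E_ye^{\alpha H}$ is finite, and so it equals $1/(1-\alpha\E_yH)$. The strong Markov property gives
\[
\E_ye^{\alpha T_0}\geq\E_ye^{\alpha H}\cdot\E_y[e^{\alpha\sigma};G]\cdot\E_ye^{\alpha T_0}.
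\]
Hence $P_y(G)+\alpha\E_y[\sigma;G]\leq\E_y[e^{\alpha\sigma};G]\leq1-\alpha\E_yH$. Summing over the successive visits to $y$ we obtain
\[
\E_yL_y=\frac{\E_yH+\E_y[\sigma;G]}{1-P_y(G)}\leq\frac1\alpha.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nec}
Let $Z$ be exponentially ergodic. Then
\begin{enumerate}
\item[\textbf{(a)}] the isolated queue is exponentially ergodic,
\item[\textbf{(b)}] $\tau^*\leq w^*<\infty$,
\item[\textbf{(c)}] there is a constant $C'$ such that $s_nM_n^2\leq C'\bar M_n$ for all $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a)} The time at which $\hat X$ hits $0$ is at most $T_0$. Apply \eqref{eq:alpha} and Proposition \ref{prop:known}\textbf{(b)}.

\textbf{(b)} By Lemma \ref{lem:last}, from any initial state the mean time spent in a given $y\in\N\times K$ before $T_0$ is at most $1/\alpha$. So $w_n(k)\leq|K|/\alpha$ for $n\geq1$, and $w_0$ is finite.

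\textbf{(c)} We may assume $\bar M_0<\infty$. Fix $i\geq1$ and $\varepsilon\in(0,1]$, and put
\[
A:=\{j\geq i:s_j\leq(1+\varepsilon)s_i\},\qquad \Theta:=\int_0^{T_0}1_{\{X(t)\in A\}}\,dt,\qquad D:=\tau^*+\varepsilon s_i\bar m(A).
\]

$\blacktriangleright$ First we show that for every $z$ on level $i$
\begin{equation}\label{eq:Theta}
\E_z\Theta\leq2|K|(1/\alpha+D).
\end{equation}
For each state $y$ of level $i$ which is visited before $T_0$, let $F_y$ be the time of the first visit. The intervals $[F_y,L_y)$ cover all times before $T_0$ at which $X=i$, and one of them starts at $0$. By Lemma \ref{lem:last} their total length has mean at most $|K|/\alpha$. From $L:=\max_yL_y$ until $T_0$ we have $X<i$, because $X$ cannot skip a level. The uncovered part of $[0,L)$ consists of fewer than $|K|$ intervals, and each of these lies within a single excursion of $X$ above or below $i$.

Let $\eta_1,\eta_2,\dots$ be the times spent in $A$ during the successive excursions above $i$ before $T_0$. At most $|K|$ of these excursions meet the uncovered part. So by the Cauchy--Schwarz inequality
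\[
\Theta\leq\sum_y(L_y-F_y)+\Big(|K|\sum_r\eta_r^2\Big)^{1/2}.
\]
We estimate the last sum as in Kac's moment formula. Let $\eta(t)$ be the time spent in $A$ between $t$ and the next visit to level $i$. Then
\[
\sum_r\eta_r^2=2\int_0^{T_0}1_{\{X(t)\in A\setminus\{i\}\}}\,\eta(t)\,dt.
\]
On $\{X(t)\in A\setminus\{i\}\}$ the conditional mean of $\eta(t)$ given the past is at most $D$, by \eqref{eq:green}. Hence $\E_z\sum_r\eta_r^2\leq2D\,\E_z\Theta$, and Jensen's inequality yields
\[
\E_z\Theta\leq\frac{|K|}\alpha+\sqrt{2|K|D\,\E_z\Theta}\leq\frac{|K|}\alpha+|K|D+\frac12\E_z\Theta.
\]
Since $\E_z\Theta\leq\E_zT_0<\infty$, this proves \eqref{eq:Theta}.

$\blacktriangleright$ Second, we pass to the invariant measure. Decomposing the stationary process at its last exit from level $0$ gives
\[
m(A)=\lambda(0)\sum_{k\in K_W}p_0(k)\,\E_{(1,k)}\Theta.
\]
From level $1$, level $i$ is reached before level $0$ with probability $s_1/s_i=1/(\lambda(0)s_i)$. With $C:=2|K|(1/\alpha+\tau^*)$ we conclude from \eqref{eq:Theta} that
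\begin{equation}\label{eq:block}
m(A)\leq C/s_i+2|K|\varepsilon\,\bar m(A).
\end{equation}

$\blacktriangleright$ Third, we split $\{n,n+1,\dots\}$ into consecutive sets of the type $A$, with left endpoints $n=i_0<i_1<\cdots$. Then $s_{i_r}\geq(1+\varepsilon)^rs_n$, and summing \eqref{eq:block} gives
\[
M_n\leq\frac{2C}{\varepsilon s_n}+2|K|\varepsilon\bar M_n.
\]
The choice $\varepsilon:=M_n/(4|K|\bar M_n)\leq1$ leads to $s_nM_n^2\leq16|K|C\bar M_n$.
\end{proof}

\subsection{A Lyapunov function from exit times}
For $n\geq1$ consider the window
\[
J_n:=\{j:s_n/4<s_j<4s_n\},
\]
which is a finite interval in $\N$. Let $e_n(k)$ be the mean time $X$ needs to leave $J_n$ when $Z(0)=(n,k)$. It is found by solving a finite linear system. Put $e^*:=\sup_{n\geq1}\max_{k\in K}e_n(k)$.

\begin{theorem}\label{thm:weighted}
The following properties are equivalent, and they imply exponential ergodicity.
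\begin{enumerate}
\item[\textbf{(i)}] $e^*<\infty$.
\item[\textbf{(ii)}] $Z$ is ergodic, and \eqref{eq:weighted} holds for $\varphi(n,k):=1+\sqrt{s_n}$ and some $C,\alpha>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f(n,k):=\sqrt{s_n}$. Clearly \textbf{(ii)} implies exponential ergodicity.

\textbf{(i)} $\Rightarrow$ \textbf{(ii):} Let $\sigma_0:=0$. If $X(\sigma_r)=n\geq1$, let $\sigma_{r+1}$ be the next time at which $X$ is outside $J_n$. If $X(\sigma_r)=0$, let $\sigma_{r+1}:=\sigma_r$. By recurrence $\sigma_r=T_0$ eventually.

Given the past at $\sigma_r<T_0$, the ratio $\zeta:=s_{X(\sigma_{r+1})}/s_{X(\sigma_r)}$ has mean $1$, by \eqref{eq:harm} and optional stopping. Since $\zeta\notin(1/4,4)$, we have $(2\sqrt\zeta-1)(\sqrt\zeta-2)\geq0$, i.e.~$\sqrt\zeta\leq\frac25(1+\zeta)$. Therefore $\E_zf(Z(\sigma_r))\leq(4/5)^rf(z)$. On $[\sigma_r,\sigma_{r+1})$ we have $f(Z(t))\leq2f(Z(\sigma_r))$, and the conditional mean length of this interval is at most $e^*$. It follows that
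\[
u(z):=\E_z\int_0^{T_0}f(Z(t))\,dt\leq2e^*\sum_{r\geq0}(4/5)^rf(z)=10e^*f(z).
\]
Outside level $0$, conditioning on the first jump gives $\Q u=-f$, and \eqref{eq:harm} with the concavity of the square root gives $\Q f\leq0$. So $\mathcal L:=f+u$ satisfies
\[
f\leq\mathcal L\leq(1+10e^*)f\ \text{ on }E,\qquad \Q\mathcal L\leq-\frac{\mathcal L}{1+10e^*}\ \text{ on }\N\times K.
\]
On the finite level $0$ the function $\Q\mathcal L$ is bounded. Now \textbf{(ii)} follows from Proposition \ref{prop:known}\textbf{(c)}.

\textbf{(ii)} $\Rightarrow$ \textbf{(i):} Taking $t=0$ in \eqref{eq:weighted} shows $\pi\varphi<\infty$. Thus $\E_zf(Z(t))\leq\pi\varphi+C(1+f(z))e^{-\alpha t}$. Hence there are $t_0$ and $n_0$ such that $\E_zf(Z(t_0))\leq f(z)/8$ on all levels $\geq n_0$. For all but finitely many $n$ we have $\min J_n\geq n_0$. For these $n$ and $z\in J_n\times K$, Markov's inequality gives
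\[
P_z(X(t_0)\in J_n)\leq\frac{2\sqrt{s_n}/8}{\sqrt{s_n}/2}=\frac12,
\]
and so $e_n(k)\leq2t_0$. The finitely many remaining $e_n(k)$ are finite.
\end{proof}

\subsection{Explicit criteria}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\textbf{(a)}] Assume that
\begin{equation}\label{eq:rates}
\sup_{n\geq0}\min\{\lambda(n),\mu(n+1)\}<\infty\qquad\text{or}\qquad\limsup_{n\to\infty}\frac{\lambda(n)}{\mu(n)}<1.
\end{equation}
Then $Z$ is exponentially ergodic if and only if the isolated queue is exponentially ergodic and $w^*<\infty$.
\item[\textbf{(b)}] For arbitrary rates, the condition
\begin{equation}\label{eq:H}
\tau^*<\infty\qquad\text{and}\qquad\sup_{n\geq1}\,s_n\sum_{j\geq n}\xi_j\big(1+\bar g_j+\lambda(j)\bar h_j\big)<\infty
\end{equation}
is sufficient for exponential ergodicity. For non-degenerate systems it is also necessary.
\end{enumerate}
Under \eqref{eq:rates}, and for non-degenerate systems, exponential ergodicity is moreover equivalent to the properties in Theorem \ref{thm:weighted}.
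\end{theorem}

\begin{proof}
In both parts we prove sufficiency by showing $e^*<\infty$. This also gives the last assertion.

\textbf{(a)} Necessity is Proposition \ref{prop:nec}\textbf{(a)} and \textbf{(b)}. For sufficiency put $\beta_n:=s_n\xi_n\lambda(n)$. By \eqref{eq:harm},
\begin{equation}\label{eq:beta}
s_n\xi_n\mu(n)=1+\beta_{n-1},\qquad s_{n+1}=(1+1/\beta_n)s_n,\qquad n\geq1.
\end{equation}
We claim that $\beta:=\sup_n\beta_n<\infty$. By \eqref{eq:chen}, $B:=\sup_ns_n\xi_n$ is finite. Since $\beta_n=s_n\xi_{n+1}\mu(n+1)$ as well, we get $\beta_n\leq B\min\{\lambda(n),\mu(n+1)\}$. This settles the first case of \eqref{eq:rates}. In the second case the claim follows from the recursion $\beta_n=(1+\beta_{n-1})\lambda(n)/\mu(n)$.

By \eqref{eq:beta}, each window contains at most $\Lambda:=1+\log16/\log(1+1/\beta)$ levels. By Lemma \ref{lem:clock}\textbf{(b)}, the mean number of sojourns on a level $j\geq1$ before $T_0$ is at most
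\[
s_j\xi_j(\lambda(j)+\mu(j))\leq2\beta+1.
\]
Given the past at its beginning, each sojourn has mean length at most $w^*$. Hence $e^*\leq\Lambda(2\beta+1)w^*$.

\textbf{(b)} Let $j:=\min J_n$. Applying \eqref{eq:green} with $i=0$ and $A=J_n$ gives
\[
e_n(k)\leq\tau^*+s_n\bar M_j\leq\tau^*+4s_j\bar M_j.
\]
So \eqref{eq:H} implies $e^*<\infty$.

Conversely, let the system be non-degenerate and exponentially ergodic. Then $\bar M_n\leq M_n/\delta<\infty$. Proposition \ref{prop:nec} gives $\tau^*<\infty$ and $\delta^2s_n\bar M_n^2\leq C'\bar M_n$. This is \eqref{eq:H}.
\end{proof}

The criterion in \textbf{(a)} does not involve the jump matrices $R_n$. From \textbf{(b)}, Lemma \ref{lem:nd} and \eqref{eq:chen} we obtain a complete answer for the two classes of ergodic systems with finite environment found by \cite{otten:23}.

\begin{corollary}\label{cor:cn}
Let the system be separable, or let $\inf_nc_n>0$. Then $Z$ is exponentially ergodic if and only if the isolated queue is exponentially ergodic and $\tau^*<\infty$.
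\end{corollary}

\begin{remark}\label{rem:sharp}
Among all sufficient conditions which depend only on $\lambda$, $\mu$, $\tau_n$, $g_n$ and $h_n$, the conditions \eqref{eq:E} and \eqref{eq:H} are the weakest. To see this, add $\max_{\ell\in K_W}\hat q((n,\ell))$ to every rate $v_n(k,k')$ with $k\neq k'$ in $K_W$, and adjust the diagonal. The listed data do not change. The new system satisfies Lemma \ref{lem:nd}\textbf{(d)} with $L=1$ and $\varepsilon=1/|K_W|$, so for it both conditions are necessary.

This modification also preserves the drift of any function which is constant on each set $\{n\}\times K_W$. The Lyapunov functions in Theorems 5.7 and 5.22 of \cite{otten:23} are of this kind. Whenever they prove ergodicity or exponential ergodicity, \eqref{eq:E} or \eqref{eq:H}, respectively, must therefore hold.
\end{remark}

\begin{example}[Replenishment slowed down by congestion]
In Example \ref{ex:inv} take constant rates with $\rho:=\lambda/\mu<1$ and the regime $d^o$, but let the replenishment rate be a bounded sequence $\nu_n>0$ depending on the queue length. Then \eqref{eq:gh} holds with $\nu_n$ in place of $\nu$. The process $\hat Z$ has bounded rates, and each step $(n,k)\to(n,k-1)$ with $k\geq2$ has rate at least $\gamma$. As in the proof of Lemma \ref{lem:nd}\textbf{(d)} we get $\inf_np_n(1)>0$.

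By Theorem \ref{thm:erg}\textbf{(a)}, $Z$ is ergodic if and only if $\sum_n\rho^n/\nu_n<\infty$. By Proposition \ref{prop:nec}\textbf{(b)} and Corollary \ref{cor:cn}, it is exponentially ergodic if and only if $\inf_n\nu_n>0$. The condition $\inf_nc_n>0$ holds only in the latter case.
\end{example}

The hypotheses in Theorem \ref{thm:main} cannot be omitted. For \textbf{(a)} this is shown by the quadratic rates in Example \ref{ex:inv2}. There the isolated queue is exponentially ergodic and $w_n\leq1/\nu+(1+\bar g_n)/(\lambda(n)+\mu(n))$ is bounded, but $Z$ is not ergodic. For \textbf{(b)} it is shown by the next example.

\begin{example}[An exponentially ergodic system with $e^*=\infty$]\label{ex:counter}
Let $\lambda(n)=a_nq_n$ and $\mu(n)=(1-a_n)q_n$ with $a_0=q_0=1$. Put $a_n:=1-1/(2i)$ if $i^3\leq n<i^3+i$ for some $i\geq2$, and $a_n:=1/5$ for all other $n\geq1$. Then
\[
s_{n+1}-s_n=\prod_{j=1}^n\frac{1-a_j}{a_j}=4^{n-o(n)},\qquad \xi_n=\frac1{a_nq_n(s_{n+1}-s_n)}.
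\]
Choose $q_n\geq1$ so large that $\sum_ns_n\xi_n<\infty$. The isolated queue is then exponentially ergodic by \eqref{eq:chen}. Let $K_W=\{1,2\}$, $K_B=\{0\}$ and $r_n(k,1)=1$ for all $n,k$. The only positive environment rates are $v_n(2,0)=q_n$ and $v_n(0,2)=1$ for $n\geq0$, and $v_0(1,2)=1$. This system is irreducible.

A sojourn on a level $n\geq1$ which starts with $Y=2$ has mean length $1+1/q_n$. Its length is independent of the direction of the next step, and its moment generating function tends to $1$ at the origin, uniformly in $n$. From $(1,2)$, the first $r$ steps of $X$ are arrivals with probability $a_1\cdots a_r\leq5^{-r+o(r)}$. So the time of the first departure has an exponential moment. After that departure no blocking occurs until $T_0$, and $Z(T_0)=(0,1)$. The working time until $T_0$ has an exponential moment as well, from both $(1,1)$ and $(1,2)$. Hence so has the return time to $(0,1)$, and $Z$ is exponentially ergodic.

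Now let $n=i^3$. For $n\leq j<n+i$ we have $s_j-s_n\leq s_n\sum_{r\geq1}3^{-r}$, so these $i$ levels lie in $J_n$. From $(n,2)$ each of them is reached without a departure with probability at least $(1-1/(2i))^i\geq1/2$. Thus $e_n(2)\geq i/2$. So $e^*=\infty$, and \eqref{eq:H} fails.
\end{example}

\section{Bounding throughputs of non-separable systems}\label{sect:TH}
We return to Example \ref{ex:inv} and assume \eqref{eq:invE}, so that the system is ergodic under every ageing regime. Here $\hat V_n$ generates a birth-death process on $\{1,\dots,b\}$ with birth rate $\nu$ and death rates $d(n,k)$, $k\geq2$. The matrix $\hat R_n=:\hat R$ moves $k$ to $\max\{k-1,1\}$. The throughput $TH(d)$ is the stationary departure rate $\sum_n\xi_n\mu(n)/M_0$. By \eqref{eq:m} and \eqref{eq:gh},
\begin{equation}\label{eq:TH}
TH(d)=\frac{\sum_n\xi_n\lambda(n)}{\sum_n\xi_n+S(d)/\nu},\qquad S(d):=\sum_{n\geq0}\xi_np_n(1)\big(\mu(n)+d(n,1)\big).
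\end{equation}
So we have to compare the vectors $p_n$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[\textbf{(a)}] Let $(p_n)$ and $(p_n')$ belong to regimes $d\leq d'$. Then $p_n'\st p_n$ for all $n$.
\item[\textbf{(b)}] Let the arrival and service rates be constant and let $d(n,k)$ be non-increasing in $n$. Then $p_n\st p_{n+1}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa_n:=\lambda(n)+\mu(n\vee1)$. The stochastic matrix $U_n:=\kappa_n(\kappa_nI-\hat V_n)^{-1}$ describes the birth-death process with generator $\hat V_n$ at an exponential time of rate $\kappa_n$. For sequences $y=(y_n:n\geq0)$ of probability vectors on $\{1,\dots,b\}$ define
\[
(\Phi y)_n:=\kappa_n^{-1}\big(\mu(n\vee1)\,y_{(n-1)\vee0}+\lambda(n)\,y_{n+1}\hat R\big)U_n.
\]
These sequences form a convex set which is compact under pointwise convergence, and $\Phi$ is a continuous affine map of this set into itself. Its fixed points are the solutions of \eqref{eq:p}, so $(p_n)$ is the only one. Every limit point of the averages $r^{-1}\sum_{j<r}\Phi^jy$ is a fixed point. Hence these averages converge to $(p_n)$ for every $y$.

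The order $\st$ is preserved by mixtures, by limits and by $\hat R$. Consider next two birth-death processes with the same birth rates, where the first has the larger death rates and the stochastically smaller initial law. Then the first is stochastically smaller at all times. This follows from the usual coupling, in which they move independently while apart and jump together as far as possible while equal.

\textbf{(a)} Let $\Phi'$ belong to $d'$. By the preceding paragraph, $y_n'\st y_n$ for all $n$ implies $(\Phi'y')_n\st(\Phi y)_n$ for all $n$. Start with $y'=y$ and pass to the limit of the averages.

\textbf{(b)} Now $\kappa_n$ and the mixture weights do not depend on $n$, and the death rates of $\hat V_n$ are at least those of $\hat V_{n+1}$. So $\Phi$ preserves the property that $y_n\st y_{n+1}$ for all $n$. Start with a constant sequence.
\end{proof}

\begin{theorem}\label{thm:mono}
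For arbitrary rates satisfying \eqref{eq:invE} and ageing regimes $d\leq d'$ we have $TH(d')\leq TH(d)$. The inequality is strict if $d(n,1)<d'(n,1)$ for some $n$. In particular,
\[
TH^-<TH^o<TH^+.
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:order}\textbf{(a)} and Proposition \ref{prop:x} give $p_n'(1)\geq p_n(1)>0$. Insert this into \eqref{eq:TH}. For the last claim note that $d^+\leq d^o\leq d^-$, $d^+(0,1)<d^o(0,1)$ and $d^o(1,1)<d^-(1,1)$.
\end{proof}

This proves Conjecture 6.2 of \cite{otten:23}. The error bounds in their Section 6, which were derived under the conjecture, now hold unconditionally.

From now on let the rates be constant with $\rho:=\lambda/\mu<1$. For $c\in[0,1]$ the regime $\gamma(k-c)$ gives a separable system \citep[Example 6.1]{otten:23}, with throughput
\begin{equation}\label{eq:THc}
\lambda\cdot\Bigg(1-\bigg(\sum_{k=0}^b\prod_{\ell=1}^k\frac{\nu}{\lambda+\gamma(\ell-c)}\bigg)^{-1}\Bigg).
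\end{equation}
The values $c=0$ and $c=1$ give $TH^-$ and $TH^+$. Since the server is busy during a fraction $\rho$ of the working time, we consider $d^\rho(n,k):=\gamma(k-\rho)$. By Theorem \ref{thm:mono} its throughput $TH^\rho$ lies strictly between $TH^-$ and $TH^+$.

\begin{theorem}\label{thm:better}
For every $b\geq1$,
\begin{align*}
TH^-<TH^\rho\leq TH^o<TH^+&\qquad\text{if }\gamma\leq\mu,\\
TH^-<TH^o\leq TH^\rho<TH^+&\qquad\text{if }\gamma\geq\mu.
\end{align*}
Moreover, $TH^o=TH^\rho$ if and only if $b=1$ or $\gamma=\mu$.
\end{theorem}

\begin{proof}
Both regimes have the form $\gamma(k-1)+\gamma_n$, with $\gamma_n=\gamma1_{\{n=0\}}$ for $d^o$ and $\gamma_n=\gamma(1-\rho)$ for $d^\rho$. Thus $\hat V_n=\Gamma+\gamma_n(\hat R-I)$, where $\Gamma$ has birth rate $\nu$ and death rates $\gamma(k-1)$. With $\omega_n:=(1-\rho)\rho^n$ and $\mu(n)=\mu1_{\{n>0\}}$ put
\[
\bar p:=\sum_n\omega_np_n,\qquad y:=\sum_n\omega_n(\mu(n)+\gamma_n)p_n,\qquad \eta:=\sum_n\omega_n(\mu(n)+\gamma_n).
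\]
Then $y(1)=(1-\rho)S(d)$, and $\eta=\lambda+\gamma(1-\rho)$ under both regimes. Summing \eqref{eq:p} with the weights $\omega_n$ and using $\omega_n\lambda=\omega_{n+1}\mu$ gives $\bar p\,\Gamma+y(\hat R-I)=0$. Adding the coordinates $k,\dots,b$ of this equation we find
\begin{equation}\label{eq:cut}
\nu\bar p(k-1)=\gamma(k-1)\bar p(k)+y(k),\qquad2\leq k\leq b.
\end{equation}

Define $\psi$ by $\psi(b+1):=0$ and
\begin{equation}\label{eq:psi}
(\eta+\gamma(k-1))\psi(k)-\nu\psi(k+1)=1,\qquad1\leq k\leq b.
\end{equation}
This function is the same for both regimes. By backward induction it is positive and strictly decreasing on $\{1,\dots,b\}$. Multiply \eqref{eq:psi} by $\bar p(k)$, sum over $k$ and use \eqref{eq:cut}. The result is $1=\eta\,\bar p\psi-\sum_{k\geq2}y(k)\psi(k)$. Therefore
\[
(1-\rho)\psi(1)S(d)=1+(y-\eta\bar p)\psi=1+\sum_{n\geq1}\omega_n(\mu+\gamma_n-\eta)\,(p_n-p_0)\psi,
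\]
where the second equality uses $\sum_{n\geq0}\omega_n(\mu(n)+\gamma_n-\eta)=0$. Under $d^\rho$ the last sum vanishes by separability. Under $d^o$ we have $\mu+\gamma_n-\eta=(1-\rho)(\mu-\gamma)$ for $n\geq1$. So, with the vectors $p_n$ of the regime $d^o$,
\begin{equation}\label{eq:diff}
\psi(1)\big(S(d^o)-S(d^\rho)\big)=(\mu-\gamma)\sum_{n\geq1}\omega_n\,(p_n-p_0)\psi.
\end{equation}
By Lemma \ref{lem:order}\textbf{(b)} every term $(p_n-p_0)\psi$ is non-positive. The inequalities now follow from \eqref{eq:TH} and Theorem \ref{thm:mono}.

If $b=1$ or $\gamma=\mu$, then \eqref{eq:diff} vanishes. Suppose that it vanishes although $b\geq2$ and $\gamma\neq\mu$. Since $\psi$ is strictly decreasing and $p_0\st p_n$, we get $p_n=p_0$ for all $n$. Subtracting the equations \eqref{eq:p} for $n=0$ and $n=1$ then gives $p_0\hat R=p_0$. This is impossible, because $(p_0\hat R)(b)=0<p_0(b)$.
\end{proof}

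\begin{remark}
The expression \eqref{eq:THc} is strictly increasing in $c$, and $TH^o=TH^\rho$ for $b=1$. So $c=\rho$ is the best value for which the bound in Theorem \ref{thm:better} holds for all base stock levels.
\end{remark}

\section{Conclusion}
In working time the queue does not feel its environment, which only slows down the clock. This led to exact criteria for ergodicity and exponential ergodicity, and to the ordering of throughputs.

Some questions remain open. If a system is degenerate and also violates \eqref{eq:rates}, we have characterized only the weighted form of exponential ergodicity, which is strictly stronger than the plain one by Example \ref{ex:counter}. For degenerate systems the exact ergodicity criterion contains the vectors $p_n$, which are not known in closed form. Finally, the proof of Proposition \ref{prop:nec} uses that $K$ is finite, and we have not treated infinite environments.

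\end{document}
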